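\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fd}{\mathfrak{d}}
\renewcommand{\phi}{\varphi}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ \ }

\title{Orbits of curves under the Johnson filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

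\begin{document}
\maketitle

\begin{abstract}
We determine when two nonseparating curves on a surface of large genus are equivalent under any given term of the Johnson filtration. This was known for the Torelli group and the Johnson kernel. For simple based loops, we prove that the orbit is determined by the image in the corresponding nilpotent quotient of the fundamental group. For unbased curves the analogous statement is false. We construct the missing invariant, give a formula for it, and prove that it completes the classification. Its values form a Lie ring under the Ihara bracket. This ring does not depend on the genus, and rationally it contains the depth-one generators of the depth-graded Lie algebra of multiple zeta values.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $S=S_{g,1}$ be a compact oriented surface of genus $g$ with connected boundary. Write $\pi$ for its fundamental group, based at a point $\ast\in\partial S$, and $\pi=\Gamma_1\supset\Gamma_2\supset\cdots$ for the lower central series. The $k$th term $\Mod_{(k)}(S)$ of the \emph{Johnson filtration} is the kernel of the action of the mapping class group $\Mod(S)$ on $\pi/\Gamma_k$. Thus $\Mod_{(2)}(S)$ is the Torelli group and $\Mod_{(3)}(S)$ is the Johnson kernel.

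By a \emph{curve} we mean an isotopy class of oriented nonseparating simple closed curves. A curve determines a conjugacy class in $\pi/\Gamma_k$, and this class is constant on $\Mod_{(k)}(S)$--orbits. It is a complete invariant of the orbit when $k=2$, by Johnson~\cite{JConj}, and when $k=3$, by Church~\cite[Theorem 1.1]{Church}. Church raised the orbit problem for the deeper terms and identified the obstacle: his method computes the image of the Johnson homomorphism on a stabilizer, and the images of the higher Johnson homomorphisms were not known. We solve the problem for every $k$ in large genus, without computing these images.

\para{Orbits of based loops}
Fix a standard basis $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ of $\pi$. A \emph{standard loop} is an element of the $\Mod(S)$--orbit of $\alpha_1$. Every simple nonseparating based loop is standard up to inversion, and every curve is represented by a standard loop.

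\begin{theorem}[Orbits of loops]\label{thm:loops}
For each $k$ there exists $g_0(k)$ such that the following hold for $g\ge g_0(k)$.
\begin{enumerate}[1.]
\item Two standard loops are equivalent under $\Mod_{(k)}(S)$ if and only if they have the same image in $\pi/\Gamma_k$.
\item Two curves are equivalent under $\Mod_{(k)}(S)$ if and only if they are represented by standard loops with the same image in $\pi/\Gamma_k$.
\end{enumerate}
In every genus, two standard loops with the same image in $\pi/\Gamma_k$ become equivalent under $\Mod_{(k)}$ once $k^2$ handles are added to $S$.
\end{theorem}

\para{Orbits of curves}
It is natural to expect that the second statement can be rephrased as conjugacy in $\pi/\Gamma_k$. It cannot, because a conjugating path may have self-intersections that are impossible to remove.

Let $\LL$ be the free Lie ring on a letter $a$ of degree $1$ and a letter $z$ of degree $2$. Suppose that the curves $C$ and $D$ are equivalent under $\Mod_{(k)}(S)$ and conjugate in $\pi/\Gamma_{k+1}$. In Section~\ref{sec:sigma} we attach to them a \emph{secondary invariant}
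\[\sigma_k(C,D)\in\LL_{k-1},\]
which is zero for $k\le 4$. It is computed by an explicit recursion from the leading term of the conjugating element.

\begin{theorem}[Orbits of curves]\label{thm:curves}
Let $k\ge2$, and let $C$ and $D$ be curves that are equivalent under $\Mod_{(k)}(S)$. If $g$ is sufficiently large in terms of $k$, the following are equivalent:
\begin{enumerate}[1.]
\item $C$ and $D$ are equivalent under $\Mod_{(k+1)}(S)$.
\item $C$ and $D$ are conjugate in $\pi/\Gamma_{k+1}$, and $\sigma_k(C,D)=0$.
\end{enumerate}
In every genus, Condition 1 implies Condition 2, and Condition 2 implies Condition 1 once $k+2$ handles are added to $S$.
\end{theorem}

\para{The values of the secondary invariant}
For $f\in\LL$, let $d_f$ be the derivation with $d_f(a)=0$ and $d_f(z)=[z,f]$. The \emph{Ihara bracket} on $\LL$ is
\[\{f,f'\}=[f,f']+d_f(f')-d_{f'}(f).\]

\begin{theorem}[The Lie ring of secondary invariants]\label{thm:values}
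There are subgroups $\fd_k\subset\LL_{k-1}$, for $k\ge 2$, with the following properties.
\begin{enumerate}[1.]
\item Let $g$ be sufficiently large in terms of $k$, and fix a curve $C$. Among the curves $D$ for which $\sigma_k(C,D)$ is defined, this invariant gives a bijection from the set of $\Mod_{(k+1)}(S)$--orbits to $\fd_k$.
\item The sum $\fd=\bigoplus_k\fd_k$ is closed under the Ihara bracket, and $[z,\fd]\subset[a,\LL]$.
\item For each $m\ge1$, the group $\fd_{2m+3}$ contains a nonzero multiple of $\ad_a^{2m}(z)$. This value is attained in every genus $g\ge3$.
\end{enumerate}
\end{theorem}

The elements $\ad_a^{2m}(z)$ are the depth-one generators of the depth-graded motivic Lie algebra, where they are dual to the odd zeta values $\zeta(2m+1)$; see Brown~\cite{BrownDepth}. So $\fd\otimes\Q$ contains the whole Lie algebra that they generate. By a theorem of Ihara and Takao (see \cite{Ihara,Schneps}), the brackets $\{\ad_a^{2m}z,\ad_a^{2n}z\}$ with $m,n\geq 1$ and $2m+2n+2=w$ span a space of dimension $\lfloor(w-2)/6\rfloor$, and the relations among them correspond to cusp forms of weight $w$. This gives the last assertion of the following corollary.

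\begin{corollary}\label{cor:conj}
For $k\le5$ and $g$ sufficiently large, two curves are equivalent under $\Mod_{(k)}(S)$ if and only if they are conjugate in $\pi/\Gamma_k$. For every even $k\ge6$ and every $g\ge3$, the curves in a single conjugacy class of $\pi/\Gamma_k$ form infinitely many $\Mod_{(k)}(S)$--orbits. For odd $k\geq 5$, the rank of $\fd_k$ is at least $\lfloor(k+1)/6\rfloor$.
\end{corollary}

\para{Method and comparison with earlier work}
A mapping class of $S$ fixes every curve on a newly attached handle. We use symmetries of its Johnson image to transfer this property to the curves with homology class $a+v$, where $a$ is the class that interests us and $v$ is a primitive class on the new handles. A finite-difference identity then lets us set $v=0$. To remove the extra handles we use the Noetherian property of FI-modules~\cite{CEFN}, which Church and Putman~\cite{CP} first applied to the Johnson filtration.

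The invariant $\sigma_k$ comes from pushing a subsurface along a loop, an operation whose first Johnson image is computed in \cite[\S6.4]{Church}. Self-intersections of loops were used to constrain the Johnson image by Kawazumi and Kuno~\cite{KK}, and testing an automorphism against an additional marked point is a standard device in Grothendieck--Teichm\"uller theory. A link between depth-graded multiple zeta values and the monodromy of a punctured torus is known from the work of Hain--Matsumoto~\cite{HM} and Brown~\cite{BrownZeta}. None of these results on self-intersections or zeta values is used in our proofs, apart from the dimension count quoted above. See Kuno~\cite{Kuno} for a recent survey of the Johnson homomorphisms.

\para{What remains open}
We do not treat separating curves. Our proof gives no explicit value for $g_0(k)$, although the statements with added handles are explicit. We also do not determine $\fd$ exactly.

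\begin{question}
Is $\fd\otimes\Q$ the depth-graded motivic Lie algebra? Can $g_0(k)$ be chosen independently of $k$?
\end{question}

\section{Background}

\subsection{The Johnson homomorphisms}

The graded Lie ring $\cL=\bigoplus_k\Gamma_k/\Gamma_{k+1}$ is free on $H=H_1(S;\Z)$. Let $a_i,b_i\in H$ be the classes of $\alpha_i,\beta_i$, with intersection numbers $a_i\cdot b_i=1$. The boundary loop has class $\omega=\sum[a_i,b_i]\in\cL_2$. We abbreviate $\alpha=\alpha_1$, $a=a_1$ and $b=b_1$, and write $V$ for the span of the remaining $a_i$ and $b_i$. From now on $C$ is the curve represented by $\alpha$.

The centralizer of $a$ in $\cL$ is $\Z a$. Applying this to successive leading terms gives, for $k\geq 2$,
\begin{equation}\label{eq:cent}
[\xi,\alpha]\in\Gamma_k\quad\Longrightarrow\quad\xi\in\langle\alpha\rangle\,\Gamma_{k-1}.
\end{equation}

For $k\ge2$ and $\phi\in\Mod_{(k)}(S)$, let $\tau_k(\phi)$ be the derivation of $\cL$ that sends the homology class of $x\in\pi$ to the class of $\phi(x)x^{-1}$ in $\cL_k$. We use the following standard facts~\cite{JAb,Morita}. The map $\tau_k$ is a homomorphism with kernel $\Mod_{(k+1)}(S)$. It is equivariant for $\Mod(S)$, which acts on derivations through $\Sp(H)$. Every $\tau_k(\phi)$ kills $\omega$, and $\tau_{k+l-1}([\phi,\psi])=[\tau_k(\phi),\tau_l(\psi)]$. We write $\fm_k=\fm_k(S)$ for the image of $\tau_k$.

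We identify $\theta\in\fm_k$ with the tensor
\[h_\theta=\sum_i\big(a_i\otimes\theta(b_i)-b_i\otimes\theta(a_i)\big)\in H^{\otimes(k+1)}.\]
This identification is $\Sp(H)$--equivariant. Contracting the first factor of $h_\theta$ with $c\in H$ gives $-\theta(c)$, and the equation $\theta(\omega)=0$ says that $h_\theta$ is invariant under cyclic rotation. Johnson~\cite{JAb} proved that $\fm_2=\bigwedge^3H$, where $x\wedge y\wedge w$ stands for $x\otimes[y,w]+y\otimes[w,x]+w\otimes[x,y]$.

For $c\in H$, let $t_c$ be the transvection $x\mapsto x+(c\cdot x)c$.

\begin{lemma}\label{lem:transvection}
If $\theta\in\fm_k$ and $\theta(c)=[c,u]$ for some $u\in\cL_{k-1}$, then $t_c$ fixes $\theta$.
\end{lemma}
\begin{proof}
Extend $x\mapsto(c\cdot x)c$ to a derivation $N$ of the tensor algebra, so that $t_c$ acts as $\exp N$. By cyclic invariance, $N(h_\theta)$ is the sum of all cyclic rotations of $-c\otimes\theta(c)=cuc-ccu$. The tensors $cuc$ and $ccu$ are rotations of each other, so the sum is zero.
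\end{proof}

\subsection{Stabilizers}

Let $X$ denote either the set of curves or the set of standard loops. In both cases $\Mod(S)$ acts transitively on $X$.

\begin{lemma}\label{lem:torelli}
Homologous elements of $X$ are equivalent under the Torelli group.
\end{lemma}
\begin{proof}
It suffices to show that the stabilizer of $\alpha$ in $\Mod(S)$ surjects onto the stabilizer of $a$ in $\Sp(H)$. The latter is generated by $t_a$ together with $t_v$ and $t_{a+v}$ for primitive $v\in V$. Each of these is induced by a twist about a curve disjoint from $\alpha$.
\end{proof}

For primitive $c\in H$, choose an element of $X$ with class $c$, and let $\fm_k^X(c)$ be the image under $\tau_k$ of its stabilizer in $\Mod_{(k)}(S)$. The Torelli group acts trivially on $\fm_k$, so by Lemma~\ref{lem:torelli} this subgroup does not depend on the choice. Moreover,
\begin{equation}\label{eq:equiv}
M\cdot\fm_k^X(c)=\fm_k^X(Mc)\qquad\text{for }M\in\Sp(H).
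\end{equation}
We write $\fm_k^{\rm curve}(c)$ and $\fm_k^{\rm loop}(c)$ for the two cases. If $x\in X$ has class $a$, then $\phi(x)\mapsto\tau_k(\phi)$ gives a bijection
\begin{equation}\label{eq:orbits}
\big\{\Mod_{(k+1)}(S)\text{--orbits in }\Mod_{(k)}(S)\cdot x\big\}\ \longleftrightarrow\ \fm_k/\fm_k^X(a).
\end{equation}
Finally, set
\[\fn_k=\{\theta\in\fm_k\mid\theta(a)\in[a,\cL_{k-1}]\}.\]
By \eqref{eq:cent}, for $\phi\in\Mod_{(k)}(S)$ the curves $C$ and $\phi(C)$ are conjugate in $\pi/\Gamma_{k+1}$ if and only if $\tau_k(\phi)\in\fn_k$.

\subsection{Pushing a subsurface}\label{sec:push}

Let $S'$ be a surface of positive genus with connected boundary. Form $S^+$ by gluing $S$ and $S'$ to two boundary components of a pair of pants, and put the basepoint on the third. Then $\pi^+=\pi_1(S^+)=\pi*\pi'$ and $H^+=H\oplus H'$. Extension by the identity maps $\Mod_{(k)}(S)$ to $\Mod_{(k)}(S^+)$, and on $\fm_k$ it extends a derivation by zero on $H'$.

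Let $z\in\cL(H^+)$ be the class of $\partial S'$. The subring $\cL^z$ generated by $H$ and $z$ is free on these generators~\cite[\S3]{Church}. We identify $\LL$ with its subring generated by $a$ and $z$.

Let $\Sigma$ be the complement of the interior of $S'$ in $S^+$. Capping $\partial S'$ with a disk $\Delta$ turns $\Sigma$ into a copy of $S$, with $\Delta$ in a collar of the boundary. Let $K$ be the kernel of the resulting map $\Mod(\Sigma)\to\Mod(S)$, and let $\rho\colon\pi^+\to\pi$ be the retraction killing $\pi'$. Each element of $K$ acts on $\pi'$ by $x\mapsto\eta^{-1}x\eta$ for a unique $\eta\in\pi^+$. By the Birman exact sequence~\cite[\S4.2]{FM}, sending the element to $\rho(\eta)$ defines a surjection $K\to\pi$. Its kernel is central and generated by a twist $T$ about $\partial S'$. We choose the direction of $T$ so that $\tau_3(T)$ kills $H$ and sends $c\in H'$ to $[c,z]$.

Since $\pi$ is free, we can choose a splitting $P\colon\pi\to K$. Thus $P(\xi)$ pushes $S'$ along $\xi$. It fixes every curve in $S'$, and it fixes $C$ if $\xi$ is represented by a loop disjoint from $C$.

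The image of $P$ lies in the Torelli group of $S^+$. Hence $P(\Gamma_{k-1})\subset\Mod_{(k)}(S^+)$, and $P$ induces a homomorphism of Lie rings
\[p\colon\cL\to\bigoplus_k\fm_k(S^+),\qquad p([\xi])=\tau_k(P(\xi))\quad\text{for }\xi\in\Gamma_{k-1}.\]
On generators it is given by
\begin{equation}\label{eq:p}
p(x)(y)=(x\cdot y)z,\qquad p(x)(c)=[c,x]\qquad(x,y\in H,\ c\in H').
\end{equation}
The second formula follows from the definition of $P$. For the first,$P(\xi)$ changes a loop in $S$ by conjugates of $\partial S'$, so $p(x)(y)$ is a multiple of $z$. The multiple is forced by $p(x)(\omega+z)=0$.

Each $p(w)$ maps $\cL^z$ into the ideal generated by $z$. By induction on the degree, there is a linear map $w\mapsto\tilde w$ from $\cL$ to $\cL^z$ with $p(w)(c)=[c,\tilde w]$ for all $c\in H'$. It is determined by
\begin{equation}\label{eq:tilde}
\tilde x=x\quad(x\in H),\qquad
\widetilde{[w_1,w_2]}=[\tilde w_1,\tilde w_2]+p(w_1)(\tilde w_2)-p(w_2)(\tilde w_1).
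\end{equation}
In particular $\tilde w$ does not depend on the genus of $S'$, and setting $z=0$ in $\tilde w$ gives $w$.

\begin{lemma}\label{lem:natural}
If $k\ge3$ and $\theta\in\fm_k(S)$, then $[\theta,p(w)]=p(\theta(w))$ for all $w\in\cL$.
\end{lemma}
\begin{proof}
It suffices to treat $w\in H$. Let $\theta=\tau_k(\phi)$, and let $\xi\in\pi$ represent $w$. Then
\[[\phi,P(\xi)]=P(\phi(\xi)\xi^{-1})\,T^e\]
for some $e\in\Z$. Both $[\phi,P(\xi)]$ and $P(\phi(\xi)\xi^{-1})$ lie in $\Mod_{(k+1)}(S^+)$. No nontrivial power of $T$ lies in $\Mod_{(4)}(S^+)$, so $e=0$. Now apply $\tau_{k+1}$.
\end{proof}

\section{Adding and removing handles}

The following proposition produces elements of the stabilizer of a curve or loop. It applies to both choices of $X$.

\begin{proposition}\label{prop:transport}
Let $k\geq 2$, and let $S'$ have genus at least $k+2$. Suppose that $\theta\in\fm_k(S^+)$ satisfies:
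\begin{enumerate}[(i)]
\item $\theta\in\fm_k^X(v)$ for every primitive $v\in H'$;
\item there is an element $u$ such that $\theta(c)=[c,u]$ for all $c\in\Z a\oplus H'$.
\end{enumerate}
Then $\theta\in\fm_k^X(a)$, where all stabilizers are taken in $\Mod_{(k)}(S^+)$.
\end{proposition}
\begin{proof}
Let $v\in H'$ be primitive, and choose $w\in H'$ with $w\cdot v=1$. The map $t_{a+w}t_w^{-1}$ sends $v$ to $a+v$. It fixes $\theta$, by (ii) and Lemma~\ref{lem:transvection}. So (i) and \eqref{eq:equiv} give
\begin{equation}\label{eq:aplusv}
\theta\in\fm_k^X(a+v)\qquad\text{for every primitive }v\in H'.
\end{equation}

Let $v_1,\dots,v_{k+2}$ be a basis of an isotropic summand $\Lambda\subset H'$. For $v\in\Lambda$, define
\[Q_v(x)=x+(x\cdot b)v+(x\cdot v)b.\]
The map $Q_v-1$ takes $H^+$ into the isotropic subgroup $\Z b\oplus\Lambda$ and kills that subgroup. It follows that $v\mapsto Q_v$ is a homomorphism $\Lambda\to\Sp(H^+)$. It satisfies $Q_{-v}(a+v)=a$.

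Filter $(H^+)^{\otimes(k+1)}$ by the number of factors lying in $\Z b\oplus\Lambda$. Each operator $1-Q_v$ raises this filtration by at least one, so the product $\prod_{i=1}^{k+2}(1-Q_{-v_i})$ acts as zero. Writing $v_I=\sum_{i\in I}v_i$ and expanding, we obtain
\[\theta=\sum_{\emptyset\ne I\subset\{1,\dots,k+2\}}(-1)^{|I|+1}\,Q_{-v_I}\cdot\theta.\]
Every $v_I$ in this sum is primitive. By \eqref{eq:aplusv} and \eqref{eq:equiv}, every term lies in $\fm_k^X(a)$.
\end{proof}

\begin{corollary}\label{cor:loopstable}
If $\theta\in\fm_k(S)$ and $\theta(a)=0$, then $\theta\in\fm_k^{\rm loop}(a)$ after at least $k+2$ handles are added.
\end{corollary}
\begin{proof}
Every primitive class in $H'$ is represented by a standard loop in $\pi'$, and $\Mod(S)$ fixes $\pi'$. So (i) holds, and (ii) holds with $u=0$.
\end{proof}

\para{Removing the handles}
We use the theorem of Church, Ellenberg, Farb and Nagpal~\cite[Theorem A]{CEFN}: over $\Z$, every sub-FI-module of a finitely generated FI-module is finitely generated.

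\begin{proposition}\label{prop:destab}
Fix $k$. For each $g\geq 1$, let $Z(g)\subset\fm_k(S_{g,1})$ be a subgroup that is invariant under permutations of the handles numbered $2,\dots,g$. Suppose that $Z(g)\subset Z(g+1)$, and that $Z(g)\subset\fm_k^X(a)$ after at least $k+2$ handles are added. Then for all sufficiently large $g$ we have $Z(g)\subset\fm_k^X(a)$ in $S_{g,1}$ itself.
\end{proposition}
\begin{proof}
For a finite set $I$, let $H_I=\langle a,b\rangle\oplus\bigoplus_{i\in I}\langle a_i,b_i\rangle$. The FI-module $I\mapsto H_I^{\otimes(k+1)}$ is finitely generated, and the groups $Z(g)$ form a sub-FI-module of it. So there exists $d$ such that, for $g\ge d$, the group $Z(g)$ is spanned by the translates of $Z(d)$ under permutations of the handles $2,\dots,g$. If $g\ge d+k+2$, then $Z(d)\subset\fm_k^X(a)$ in $S_{g,1}$. These permutations fix $a$, so they preserve $\fm_k^X(a)$ by \eqref{eq:equiv}.
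\end{proof}

\section{The secondary invariant}\label{sec:sigma}

For an unbased curve we know only that $\theta(a)=[a,u]$ for some $u$. To apply Proposition~\ref{prop:transport}, we push $S'$ along $u$, hoping that $H'$ will then be conjugated by the same element as $a$. The secondary invariant measures the error.

\subsection{A decomposition lemma}

Put $A=\ad_a$ and $q=p(a)$. By \eqref{eq:p}, the derivation $q$ acts on $\cL^z$ by
\[q(a)=0,\qquad q(V)=0,\qquad q(b)=z,\qquad q(z)=-Az.\]
It commutes with $A$. Let $\cB\subset\cL$ be the subring generated by $a$, $V$ and $[a,b]$. Let $\cB^\sharp\subset\cL^z$ be the subring generated by $a$, $V$ and $[a,b]+z$. Then $q$ vanishes on $\cB^\sharp$, and $q+A$ vanishes on $\LL$.

\begin{lemma}\label{lem:decomp}
Let $w\in\cL^z$ be homogeneous of degree at least $2$. If $q(q+A)w=0$, then $w=w_1+w_2$ for unique homogeneous elements $w_1\in\cB^\sharp$ and $w_2\in\LL$ of the same degree.
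\end{lemma}
\begin{proof}
Uniqueness holds because $\cB^\sharp\cap\LL\subset\ker A=\Z a$.

For existence, let $M=\Z[\lambda]\otimes(\Z b\oplus V\oplus\Z z)$, and identify $\lambda^i x$ with $A^ix$. By the elimination theorem~\cite[Ch.~II, \S2.9]{Bourbaki}, the ideal of $\cL^z$ generated by $b$, $V$ and $z$ is the free Lie ring on the abelian group $M$. This ideal contains $w$. We embed it in the tensor algebra of $M$. Both $q$ and $A$ preserve $M$, so we may assume that $w\in M^{\otimes m}$.

The group $M^{\otimes m}$ is a free module over $R=\Z[\lambda_1,\dots,\lambda_m]$, with basis the words in $b$, $z$ and a basis of $V$. Put $e=\lambda b+z$, so that $q(e)=0$. Over the fraction field of $R$, the words in $e$, $z$ and a basis of $V$ form another basis. If such a word has the letter $z$ exactly in the positions $J\subset\{1,\dots,m\}$, then $q(q+A)$ multiplies it by
\[-\Big(\sum_{i\in J}\lambda_i\Big)\Big(\sum_{i\notin J}\lambda_i\Big).\]
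This vanishes only if $J$ is empty or everything. Hence $w=w_1+w_2$, where $w_1$ is a combination of words in $e$ and $V$, and $w_2$ is a multiple of $z^{\otimes m}$.

We claim that all the coefficients lie in $R$. Let $f$ be the coefficient of a word in $w_1$. If the word contains a letter from $V$, then $f$ is also a coefficient of $w$ in the original basis, namely that of the word obtained by replacing each $e$ by $z$. So $f\in R$. If the word is $e^{\otimes m}$, then $\lambda_if$ is the coefficient in $w$ of the word with $b$ in position $i$ and $z$ elsewhere. So $\lambda_if\in R$ for all $i$. For $m\ge2$ this forces $f\in R$. For $m=1$ it does too, because $\lambda_1f$ is homogeneous of degree $\deg w-1\ge1$. Thus $w_1$ has coefficients in $R$, and therefore so does $w_2=w-w_1$.

Finally, as an abelian group $M=M_1\oplus M_2\oplus\Z b$, where $M_1=\Z[\lambda](\Z e\oplus V)$ and $M_2=\Z[\lambda]z$. We have shown that $w_i\in M_i^{\otimes m}$. So $w_i$ is the image of $w$ under the map induced by the projection $M\to M_i$, and hence is a Lie polynomial in $M_i$. Since $M_1\subset\cB^\sharp$ and $M_2\subset\LL$, the lemma follows.
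\end{proof}

In degrees at least $2$, the lemma identifies $\cB^\sharp$ with $\ker q$. So the decomposition depends only on $a$, and not on $b$ or $V$.

\subsection{Definition of the invariant}

Let $k\ge3$ and $\theta\in\fn_k$. There is a unique $u\in\cL_{k-1}$ with $\theta(a)=[a,u]$. Set
\[\theta^+=\theta+p(u)\in\fm_k(S^+).\]

\begin{proposition}\label{prop:sigma}
There is a unique decomposition $\tilde u=u^\sharp+\sigma$ with $u^\sharp\in\cB^\sharp$ and $\sigma\in\LL_{k-1}$. Moreover:
\begin{enumerate}[(i)]
\item $\theta^+(a)=[a,u^\sharp]$, and $\theta^+(c)=[c,u^\sharp+\sigma]$ for $c\in H'$;
\item $u\in\cB$;
\item $[z,\sigma]\in[a,\LL]$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:natural} we have $[\theta,q]=p([a,u])=[q,p(u)]$. So $\theta^+$ commutes with $q$. For $c\in H'$ we have $q(c)=[c,a]$ and $\theta^+(c)=[c,\tilde u]$. The equation $\theta^+q(c)=q\theta^+(c)$ therefore reads
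\[[[c,\tilde u],a]+[c,\theta^+(a)]=[[c,a],\tilde u]+[c,q\tilde u].\]
By the Jacobi identity, this gives $\theta^+(a)=(q+A)\tilde u$. Since $q\theta^+(a)=\theta^+q(a)=0$, Lemma~\ref{lem:decomp} applies to $\tilde u$ and gives the decomposition. Then $\theta^+(a)=(q+A)(u^\sharp+\sigma)=Au^\sharp$, which proves (i).

Setting $z=0$ sends $\tilde u$ to $u$, sends $\cB^\sharp$ to $\cB$, and kills $\sigma$. This proves (ii).

For (iii), put $w=\theta^+(b)-[b,u^\sharp]$. Then $qw=\theta^+(z)-[z,u^\sharp]=[z,\sigma]$, which lies in $\LL$. So Lemma~\ref{lem:decomp} applies to $w$, and $[z,\sigma]=qw_2=-[a,w_2]$.
\end{proof}

\begin{definition}
For $k\ge4$, define the homomorphism $\sigma_k\colon\fn_k\to\LL_{k-1}$ by $\sigma_k(\theta)=\sigma$. For $k=2,3$, set $\sigma_k=0$. If $\phi\in\Mod_{(k)}(S)$ and $\tau_k(\phi)\in\fn_k$, put
\[\sigma_k(C,\phi(C))=\sigma_k(\tau_k(\phi)).\]
\end{definition}

The next proposition shows that this depends only on the two curves. To compute it, write the class of $\phi(\alpha)\alpha^{-1}$ as $[a,u]$ and find $\tilde u$ from \eqref{eq:tilde}. Then subtract $u^\sharp$, which is obtained from $u\in\cB$ by substituting $[a,b]+z$ for $[a,b]$. This recipe is unchanged when handles are added to $S$ or permuted.

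Note also that $\sigma_4=0$. Indeed, $\LL_3=\Z[a,z]$, and $[z,[a,z]]\notin[a,\LL]$, so Proposition~\ref{prop:sigma}(iii) forces $\sigma=0$.

\subsection{The kernel of the invariant}

\begin{proposition}\label{prop:vanish}
In every genus, $\fm_k^{\rm curve}(a)\subset\ker\sigma_k$.
\end{proposition}
\begin{proof}
The inclusion in $\fn_k$ is clear, so we may assume $k\ge4$. Let $\psi\in\Mod_{(k)}(S)$ fix $C$, and put $\theta=\tau_k(\psi)$. Write $\alpha$ as the loop that follows an embedded arc $J$ from $\ast$ to $C$, goes around $C$, and returns. Represent $\psi$ by a homeomorphism that is the identity on an annulus $N$ around $C$ and on a collar of $\partial S$. With $\xi=J\,\psi(J)^{-1}$ we have $\psi(\alpha)=\xi^{-1}\alpha\xi$, so $\xi\in\alpha^n\Gamma_{k-1}$ for some $n$, by \eqref{eq:cent}. Composing with opposite twists on the two sides of $N$ changes $n$ by $\pm1$ and does not change the mapping class. We may therefore assume $\xi\in\Gamma_{k-1}$. Its class $u$ satisfies $\theta(a)=[a,u]$.

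Let $h$ be a homeomorphism of $S$, isotopic to the identity, that slides the disk $\Delta$ along $J$ into $N$. Then $\psi_1=h^{-1}\psi h$ is the identity on $h^{-1}(N)$, which contains $\Delta$. Replacing $\Delta$ by $S'$, we regard $\psi_1$ as a mapping class of $S^+$. It is the identity on a connected subsurface with fundamental group $\langle\alpha,\pi'\rangle$. Hence there is a single element $\eta\in\pi^+$ with
\begin{equation}\label{eq:same}
\psi_1(x)=\eta^{-1}x\eta\qquad\text{for all }x\in\langle\alpha,\pi'\rangle,
\end{equation}
and $\rho(\eta)=\xi$ by construction. Since $\psi_1$ and $\psi$ agree in $\Mod(S)$, it follows that $\psi_1=T^eP(\xi)\psi$ for some $e\in\Z$.

Whenever $\psi_1\in\Mod_{(j)}(S^+)$, equation \eqref{eq:same} shows that $\tau_j(\psi_1)$ agrees with a single inner derivation on $\Z a\oplus H'$. First take $j=3$. The derivation $\tau_3(\psi_1)=e\,\tau_3(T)$ kills $a$ and sends $c\in H'$ to $[c,ez]$. So $[a,ez]=0$, and $e=0$. Now take $j=k$. We have $\tau_k(\psi_1)=\theta^+$, so Proposition~\ref{prop:sigma}(i) gives $[a,\sigma]=0$. Thus $\sigma=0$.
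\end{proof}

\begin{proposition}\label{prop:converse}
Let $k\ge3$. If $\theta\in\ker\sigma_k$, then $\theta\in\fm_k^{\rm curve}(a)$ after at least $k+2$ handles are added.
\end{proposition}
\begin{proof}
The generators of $\cB$ are the classes of loops disjoint from $C$: the loop $\alpha$, a commutator of $\alpha$ and $\beta_1^{\pm1}$, and the loops $\alpha_i,\beta_i$ for $i\geq 2$. By Proposition~\ref{prop:sigma}(ii), we can therefore represent $u$ by an element $\xi\in\Gamma_{k-1}$ that is disjoint from $C$. Then $P(\xi)$ fixes $C$, so $p(u)\in\fm_k^{\rm curve}(a)$.

Suppose that $k\ge4$. Both $P(\xi)$ and $\Mod(S)$ fix all curves in $S'$, so $\theta^+$ satisfies condition (i) of Proposition~\ref{prop:transport}. It satisfies condition (ii) because $\sigma=0$. Hence $\theta^+\in\fm_k^{\rm curve}(a)$, and the same is true of $\theta=\theta^+-p(u)$.

If $k=3$, the element $\sigma$ of Proposition~\ref{prop:sigma} equals $nz$ for some $n\in\Z$. The same argument then applies to $\theta^+-n\,\tau_3(T)$, since $T$ fixes $C$ and all curves in $S'$.
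\end{proof}

\subsection{The Ihara bracket}

\begin{proposition}\label{prop:ihara}
Let $\theta_i\in\fn_{k_i}$ with $k_i\ge4$, for $i=1,2$, and put $k=k_1+k_2-1$. Then $[\theta_1,\theta_2]\in\fn_k$, and
\[\sigma_k([\theta_1,\theta_2])=\{\sigma_{k_1}(\theta_1),\sigma_{k_2}(\theta_2)\}.\]
\end{proposition}
\begin{proof}
Write $\theta_i(a)=[a,u_i]$ and $f_i=\sigma_{k_i}(\theta_i)$. The derivation $\theta=[\theta_1,\theta_2]$ sends $a$ to $[a,u]$, where
\[u=[u_1,u_2]+\theta_1(u_2)-\theta_2(u_1).\]
By Lemma~\ref{lem:natural}, it follows that $\theta^+=[\theta_1^+,\theta_2^+]$.

Let $\epsilon_i$ be the derivation $x\mapsto\theta_i^+(x)-[x,u_i^\sharp]$, and define $\epsilon$ from $\theta$ in the same way. Then $\epsilon_i$ kills $a$ and sends $c\in H'$ to $[c,f_i]$. In particular, it restricts to $d_{f_i}$ on $\LL$. So $[\epsilon_1,\epsilon_2]$ kills $a$ and sends $c$ to $[c,\{f_1,f_2\}]$. It differs from $\epsilon$ by an inner derivation of degree at least $2$ that kills $a$, and such a derivation is zero. Since $\epsilon(c)=[c,\sigma_k(\theta)]$, the formula follows.
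\end{proof}

\section{A fundamental calculation}

\begin{proposition}\label{prop:example}
For $g\ge3$ and $m\ge1$, there exists $\theta\in\fn_{2m+3}$ with
\[\sigma_{2m+3}(\theta)=2\cdot4^m(2m+1)\,A^{2m}z.\]
\end{proposition}
\begin{proof}
Consider the following elements of $\fm_2=\bigwedge^3H$:
\[e=-a\wedge(a_2\wedge b_3+a_3\wedge b_2),\qquad
f=-a\wedge(a_2\wedge b_2-a_3\wedge b_3),\qquad
y=-b\wedge a_2\wedge b_2.\]
We have $y(a)=[a_2,b_2]$, while $e$ and $f$ kill $a$. On $W=\langle a_2,b_2,a_3,b_3\rangle$, the derivations $e$ and $f$ act by $x\mapsto A(Ex)$ and $x\mapsto A(Fx)$. Here $E$ exchanges $a_2$ with $a_3$ and $b_2$ with $b_3$, while $F$ is $1$ on $\langle a_2,b_2\rangle$ and $-1$ on $\langle a_3,b_3\rangle$.

Since $E^2=1$ and $EF=-FE$, we have $[E,[E,F]]=4F$. Hence the derivation $\chi=\ad_e^{2m}(f)\in\fm_{2m+2}$ kills $a$ and acts on $W$ by $x\mapsto4^mA^{2m+1}(Fx)$. Let $\theta=[\chi,y]\in\fm_{2m+3}$. Then
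\[\theta(a)=4^m\big([A^{2m+1}a_2,b_2]+[a_2,A^{2m+1}b_2]\big)=[a,u],\]
where, by telescoping,
\[u=4^m\sum_{r+s=2m}(-1)^r[A^ra_2,A^sb_2].\]
So $\theta\in\fn_{2m+3}$.

It remains to compute $\tilde u$. Let $x,x'\in V$. Using $p(A^{r+1}x)=[q,p(A^rx)]$ and \eqref{eq:tilde}, induction on $r$ gives
\[p(A^rx)(a)=0,\qquad p(A^rx)(x')=(x\cdot x')(-A)^rz,\qquad\widetilde{A^rx}=A^rx.\]
One more application of \eqref{eq:tilde} yields
\[\widetilde{[A^ra_2,A^sb_2]}=[A^ra_2,A^sb_2]+\big((-1)^r+(-1)^s\big)A^{r+s}z.\]
When $r+s=2m$, the coefficient of the last term is $2(-1)^r$. Summing over the $2m+1$ values of $r$ gives
\[\tilde u=u+2\cdot4^m(2m+1)A^{2m}z.\]
The element $u$ involves only $a$ and $V$, so it lies in $\cB^\sharp$. This is therefore the decomposition of Proposition~\ref{prop:sigma}.
\end{proof}

\section{Orbits of loops and curves}

\begin{proof}[Proof of Theorem~\ref{thm:loops}]
Equivalent loops clearly have the same image in $\pi/\Gamma_k$. For the converse we may assume that $k\ge2$, that one loop is $\alpha$, and that the other loop $\delta$ satisfies $\delta\alpha^{-1}\in\Gamma_k$.

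For each $j\geq 2$, the groups $Z(g)=\{\theta\in\fm_j\mid\theta(a)=0\}$ satisfy the hypotheses of Proposition~\ref{prop:destab}, by Corollary~\ref{cor:loopstable}. So we can choose $g_0(k)$ such that $Z(g)=\fm_j^{\rm loop}(a)$ whenever $2\le j<k$ and $g\ge g_0(k)$.

By Lemma~\ref{lem:torelli}, we have $\delta=\phi(\alpha)$ for some $\phi\in\Mod_{(2)}(S)$. Suppose that $\phi\in\Mod_{(j)}(S)$ with $j<k$. Then $\tau_j(\phi)(a)=[\delta\alpha^{-1}]=0$. Hence $\tau_j(\phi)=\tau_j(\psi)$ for some $\psi\in\Mod_{(j)}(S)$ fixing $\alpha$. The element $\phi\psi^{-1}$ lies in $\Mod_{(j+1)}(S)$ and still takes $\alpha$ to $\delta$. Induction on $j$ proves the first statement. The second follows, since every curve is represented by a standard loop.

In arbitrary genus, we use Corollary~\ref{cor:loopstable} directly at each step. This adds a total of $\sum_{j=2}^{k-1}(j+2)\le k^2$ handles.
\end{proof}

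\begin{proof}[Proof of Theorem~\ref{thm:curves}]
The case $k=2$ is \cite[Theorem 1.1]{Church}, so let $k\ge3$. Write $D=\phi(C)$ with $\phi\in\Mod_{(k)}(S)$. By \eqref{eq:orbits}, Condition 1 says that $\tau_k(\phi)\in\fm_k^{\rm curve}(a)$. Condition 2 says that $\tau_k(\phi)\in\ker\sigma_k$.

Proposition~\ref{prop:vanish} shows that Condition 1 implies Condition 2, and Proposition~\ref{prop:converse} gives the converse after adding $k+2$ handles. The groups $Z(g)=\ker\sigma_k$ then satisfy the hypotheses of Proposition~\ref{prop:destab}. Hence
\begin{equation}\label{eq:kernel}
\ker\sigma_k=\fm_k^{\rm curve}(a)
\end{equation}
for all sufficiently large $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
The images $\sigma_k(\fn_k)$ increase with $g$ inside the finitely generated abelian group $\LL_{k-1}$. So they stabilize, and we define $\fd_k$ to be the stable image. By \eqref{eq:orbits}, the orbits in Part 1 correspond to $\fn_k/\fm_k^{\rm curve}(a)$. For large $g$, equation \eqref{eq:kernel} shows that $\sigma_k$ maps this group isomorphically onto $\fd_k$. Part 2 follows from Propositions~\ref{prop:ihara} and~\ref{prop:sigma}(iii). Part 3 is Proposition~\ref{prop:example}.
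\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
Since $\sigma_j=0$ for $j\le4$, the first assertion follows from Lemma~\ref{lem:torelli} and Theorem~\ref{thm:curves} by induction.

For the second, let $k=2m+4$, and choose $\phi\in\Mod_{(k-1)}(S)$ realizing the derivation of Proposition~\ref{prop:example}. The curves $\phi^n(C)$, for $n\in\Z$, are all conjugate in $\pi/\Gamma_k$, and the values $\sigma_{k-1}(C,\phi^n(C))$ are distinct. By Proposition~\ref{prop:vanish} and \eqref{eq:orbits}, these curves lie in distinct $\Mod_{(k)}(S)$--orbits.

Finally, let $k\ge5$ be odd. Then $\fd_k\otimes\Q$ contains $A^{k-3}z$, which is linear in $z$. It also contains the brackets $\{A^{2m}z,A^{2n}z\}$ with $m,n\geq 1$ and $2m+2n+2=k-3$, which are quadratic in $z$ and span a space of dimension $\lfloor(k-5)/6\rfloor$. Together these give the rank $\lfloor(k+1)/6\rfloor$.
\end{proof}

\end{document}
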